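# A short proof of the Ayyer–Romik formula for the four boundaries of an alternating sign matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayyer and Romik counted alternating sign matrices by the positions of the 1s on all four sides. We prove their formula from the definitions. Apart from the standard exchange of two rows, whose proof is included, the argument uses only elementary facts about polynomials in one variable. It needs neither the Izergin–Korepin determinant, nor Schur functions, nor any earlier enumeration theorem. Their other three theorems follow from the same argument.

## 1. The theorem

An *alternating sign matrix* (ASM) is a square matrix with entries $0,\pm1$ in which the nonzero entries of each row and column alternate in sign and sum to 1. Equivalently, it is a square matrix whose partial row and column sums are all 0 or 1, and whose complete row and column sums are all 1. Let $A_n$ be the number of ASMs of order $n$, with $A_0=1$.

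Each side of an ASM contains exactly one 1. Write their positions as $(1,i)$, $(j,1)$, $(n,k)$, $(\ell,n)$. Define three sums over ASMs of order $n$, restricted as indicated:

$$
\alpha_n(t)=\sum t^{i-1},\qquad
\mathcal A_n(x,y)=\sum_{i,j>1}x^{i-2}y^{j-2},\qquad
Q_n=\sum_{1<i,j,k,\ell<n}t_1^{i-2}t_2^{n-1-j}t_3^{n-1-k}t_4^{\ell-2}.
$$

For a polynomial $p(t)$, put

$$
L_mp=2(t^2-t+1)\big((t-1)p'+(2n-m)p\big)-(3n-2)(2t-1)(t-1)p,
$$

and let

$$
\beta_n=t\,\alpha_{n-1},\qquad \gamma_n=L_2\beta_n,\qquad \delta_n=L_3\gamma_n .
$$

These are the polynomials of [AR], where $\gamma_n$ and $\delta_n$ are printed multiplied out; the Appendix makes the comparison. Finally, put

$$
\Delta(t_1,\dots,t_k)=\prod_{i<j}(t_i-t_j),\qquad
\theta_n=\frac{(n-2)!\,(3n-2)!}{(2n-3)!\,(2n-1)!},\qquad
w_s=1-t_{s+1}+t_st_{s+1},
$$

where the index $s$ is read modulo 4.

**Theorem** ([AR, Theorem 2]). *Let $n\ge2$, let $(p_1,p_2,p_3,p_4)=(\alpha_n,\beta_n,\gamma_n,\delta_n)$, and let*

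$$
\sigma_n=\frac{\theta_n^3}{64A_n^3(2n-2)^2(2n-3)}.
$$

*Then*

$$
\begin{aligned}
w_1w_2w_3w_4\,Q_n={}&\sigma_n\,\frac{\det\big((t_i-1)^{4-j}p_j(t_i)\big)_{i,j=1}^4}{\Delta(t_1,t_2,t_3,t_4)}\\
&-\sum_{s=1}^4 w_{s-1}w_sw_{s+1}\,t_{s-1}^{\,n-2}\,t_{s+1}^{\,n-3}\,\mathcal A_{n-1}(t_s,1/t_{s+1})\\
&-A_{n-2}\big(w_2w_4(t_2t_4)^{n-2}+w_1w_3(t_1t_3)^{n-2}\big).
\end{aligned}
\tag{1}
$$

### Previous proofs

The proof in [AR] starts from two results that Stroganov [S] obtained from the Izergin–Korepin determinant. They say that the square ice partition function at the combinatorial point is symmetric in all $2n$ parameters, and that it satisfies a three-term functional equation. Ayyer and Romik then prove a uniqueness lemma for antisymmetric arrays of Fourier coefficients. They identify the entries of their determinant using Zeilberger's refined ASM theorem [Z2].

Behrend [B] independently found a quadratic relation for the four-boundary generating function, by applying the Desnanot–Jacobi identity to the Izergin–Korepin determinant. His relation includes two further statistics, which we do not treat. His Section 3.3 discusses the formulas of [AR].

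The shortest routes I know of in the literature combine two substantial results:

- the determinant formula of Colomo and Pronko [CP1, CP2], together with Stroganov's symmetry; or
- the Okada–Stroganov identification of the partition function with a Schur function [O, S], together with a determinant formula for specialized Schur functions, such as that of Gorin and Panova [GP].

In either case, the entries and the constant must still be matched with those of (1).

Two of the ingredients have known determinant-free proofs. Aval [Av] proved Stroganov's symmetry, and Razumov and Stroganov [RS] proved the functional equation. Both proofs use induction on $n$ and Korepin's corner recursions [Ko].

### What is new

Only the proof is new. Lemma 1 below is classical. Lemma 2 is Stroganov's functional equation in polynomial coordinates. As in [RS], we derive it from the corner recursions, but a single cancellation replaces the induction. The main simplifications come after that.

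1. **Differentiating the functional equation $n$ times** (Lemma 3) gives the only uniqueness statement needed, and it concerns one variable. The same step gives $A_n/A_{n-1}$, so no enumeration theorem is assumed.
2. **Any solutions of the functional equation with the right orders of vanishing can serve as columns of the determinant** (Proposition 4). Thus no identity relating $\alpha_n$ to $\alpha_{n-1}$ has to be verified. Stroganov's symmetry is a consequence of this proposition and is not used to prove it.
3. **One product formula gives all the boundary weights**, in place of seven separate computations.

Sections 2–5 prove the Theorem. Section 6 deduces Theorems 1, 3 and 6 of [AR]; Theorem 3 was proved there by computer algebra. No cited result is used in any proof.

## 2. Weights

Write

$$
[x,y]=1-y+xy,\qquad\text{so that}\qquad [x,1]=x,\quad [1,y]=1 .
$$

A *line* is a row or a column. Give the rows parameters $x_1,\dots,x_n$ and the columns parameters $y_1,\dots,y_n$. Consider an entry of an ASM whose row and column have parameters $x$ and $y$. Let $h$ be the sum of the entries to its left and $v$ the sum of those above it. Its weight is as follows.

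| entry | $1$ | $-1$ | $0$, with $h=v$ | $0$, with $h\ne v$ |
|---|---|---|---|---|
| weight | $1$ | $[x,x]\,[y,y]$ | $[x,y]$ | $[y,x]$ |

Let $Z_n$ be the sum, over all ASMs of order $n$, of the product of the weights of the entries. If all parameters equal 1, then $Z_n=A_n$. If the top row has parameter $t$ and all other parameters equal 1, then $Z_n=\alpha_n(t)$.

A clockwise quarter-turn exchanges rows with columns, and at a zero entry it replaces $(h,v)$ by $(1-v,h)$. Hence *quarter-turns preserve all weights*, provided each line keeps its parameter.

**Lemma 1** (see [Ko, Ku]). *$Z_n$ is symmetric in the row parameters, and symmetric in the column parameters.*

*Proof.* This is the usual Yang–Baxter argument. By quarter-turns, it suffices to exchange the parameters $x$ (upper) and $x'$ (lower) of two adjacent rows. A bar denotes this exchange.

We may take all parameters real, with $[x',x]\ne0$. Put $r_z=\sqrt{[z,z]}>0$. For this proof only, give both $1$ and $-1$ the weight $r_xr_y$ in the table. Each line has one more $1$ than $-1$, so this multiplies $Z_n$ by the symmetric factor $\prod_i r_{x_i}r_{y_i}$. The weights are now invariant under *complementation*, which negates an entry and replaces $(h,v)$ by $(1-h,1-v)$.

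Fix the other rows. Their weights do not depend on how our two rows are filled. Scan the two rows from left to right, recording the pair of partial row sums. The total of this pair is determined by the other rows. It starts at 0, ends at 2, and changes by at most 1 per column.

A column across which the total stays 0, or stays 2, contributes $[x,y][x',y]$ or $[y,x][y,x']$. Both are symmetric in $x,x'$.

A maximal stretch with total 1, summed over its fillings, contributes a product $UT_1\cdots T_mC$ of a row vector, matrices and a column vector, indexed by the states $10,01$. Up to complementation, which swaps these two states, the factor for a column with parameter $y$ is one of

$$
U=r_y\big(r_x[y,x'],\ r_{x'}[x,y]\big),\qquad
T=\begin{pmatrix}[y,x][x',y]&0\\ r_xr_{x'}[y,y]&[x,y][y,x']\end{pmatrix},\qquad
C=\bar U^{\mathsf T}.
$$

These describe, respectively, leaving the state $00$, crossing a column whose sum above the two rows is 0, and entering the state $11$. Put

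$$
S=\frac1{[x',x]}\begin{pmatrix}r_xr_{x'}&x'-x\\x'-x&r_xr_{x'}\end{pmatrix}.
$$

Expanding the brackets gives

$$
[u,x][x',z]-[u,x'][x,z]=(x'-x)[z,u].
$$

The cases $(u,z)=(y,x)$ and $(x',y)$ say that $US=\bar U$, and transposing gives $C=S\bar C$. The case $(u,z)=(y,y)$ says that $TS=S\bar T$. Swapping the two states fixes $S$, so these relations also hold for the complemented factors. Therefore

$$
UT_1\cdots T_mC=UT_1\cdots T_mS\bar C=US\,\bar T_1\cdots\bar T_m\bar C=\bar U\bar T_1\cdots\bar T_m\bar C.\qquad\square
$$

## 3. The three-term relation

Let $P_d$ be the space of polynomials in $t$ of degree at most $d$. The coefficients may be rational functions of other parameters. Define $R$ on $P_d$ by

$$
(Rf)(t)=(-t)^d f(1-1/t).
$$

If $f\in P_d$ and $g\in P_e$, we regard $fg$ as an element of $P_{d+e}$, so that $R(fg)=Rf\cdot Rg$. On $P_1$, the map $R$ acts by

$$
t-z\ \longmapsto\ [z,t]\ \longmapsto\ -[t,z]\ \longmapsto\ t-z .
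\tag{2}
$$

In particular, $t-1\mapsto1\mapsto-t\mapsto t-1$. Products of $d$ elements of $P_1$ span $P_d$, so $R^3=1$ on every $P_d$. Define

$$
V_n=\{f\in P_{3n-2}:\ f+Rf+R^2f=0\}.
$$

**Lemma 2.** *Let $t$ be the parameter of any one line, and let $\Pi=\prod(t-z)$, where $z$ runs over the other $2n-1$ parameters. Then $\Pi Z_n\in V_n$.*

*Proof.* The claim is a polynomial identity, so we treat the parameters as independent indeterminates. By Lemma 1 and quarter-turns, we may assume $t=x_1$. The top row has $n-1$ zeros, so $Z_n\in P_{n-1}$. Put $G=(1+R+R^2)(\Pi Z_n)$.

We show that $G(y)=0$ for each column parameter $y$. Let $z$ now run over the $2n-2$ parameters other than $t$ and $y$, and let $Z'$ be $Z_{n-1}$ with these parameters.

By Lemma 1 we may place $y$ in the first column, or in the last. Separating the matrices with a 1 in the corresponding top corner gives, respectively,

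$$
\begin{aligned}
Z_n&=Z'\prod_{y_j\ne y}[y_j,t]\,\prod_{i>1}[y,x_i]\ +\ [t,y]\,p,\\
Z_n&=Z'\prod_{y_j\ne y}[t,y_j]\,\prod_{i>1}[x_i,y]\ +\ [y,t]\,\tilde p,
\end{aligned}
$$

with $p,\tilde p\in P_{n-2}$ (both zero if $n=1$). Apply $R$ to the first line and $R^2$ to the second, and set $t=y$. By (2), the terms containing $p$ and $\tilde p$ vanish. Applying (2) to $\Pi$ as well, we get

$$
\begin{aligned}
(RZ_n)(y)&=(-1)^{n-1}Z'\prod_z[y,z],&\qquad (R\Pi)(y)&=[y,y]\prod_z[z,y],\\
(R^2Z_n)(y)&=(-1)^{n-1}Z'\prod_z[z,y],&\qquad (R^2\Pi)(y)&=-[y,y]\prod_z[y,z].
\end{aligned}
$$

The products along the two lines cancel, and $\Pi(y)=0$. Hence $G(y)=0$.

Since $RG=G$, the polynomial $G$ also vanishes at $1-1/y$ and at $1/(1-y)$. It thus has $3n$ distinct roots and degree at most $3n-2$, so $G=0$. $\square$

Setting all other parameters equal to 1 gives

$$
F_n:=(t-1)^{2n-1}\alpha_n\in V_n .
$$

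**Lemma 3.** *If $f\in V_n$ is divisible by $(t-1)^{2n-1}$, then $f^{(n)}=c\,t^{n-1}(t-1)^{n-1}$ for a constant $c$. If $f\in V_n$ is divisible by $(t-1)^{2n}$, then $f=0$.*

*Proof.* Write $f=(t-1)^{2n-1}p$ with $p\in P_{n-1}$. The three-term relation reads

$$
f=-Rp+t^{2n-1}R^2p .
$$

Differentiating $n$ times kills $Rp$, so $f^{(n)}$ is divisible by $t^{n-1}$. It is also divisible by $(t-1)^{n-1}$, and its degree is at most $2n-2$. This proves the first claim.

If $(t-1)^{2n}$ divides $f$, then $(t-1)^n$ divides $f^{(n)}$, so $c=0$. Then $\deg f<n$, which forces $f=0$. $\square$

For $f=F_n$, compute $c$ in two ways: from the leading coefficient $A_{n-1}$ of $\alpha_n$, and from $\alpha_n(1)=A_n$. The result is

$$
A_{n-1}\frac{(3n-2)!}{(2n-2)!}=A_n\frac{(2n-1)!}{(n-1)!}.
\tag{3}
$$

This is the ASM theorem [Z1, Ku]. For $n\ge2$, it says that $\theta_n=2A_n/A_{n-1}$.

## 4. The determinant

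**Proposition 4.** *Let $1\le k\le2n$. Give any $k$ lines the parameters $t_1,\dots,t_k$, and all other lines the parameter 1. Let $p_1,\dots,p_k\in\mathbb Q[t]$ be any polynomials such that*

$$
(t-1)^{2n-j}p_j\in V_n\qquad\text{and}\qquad p_j(1)\ne0 .
$$

*Then*

$$
Z_n=\frac{A_n}{p_1(1)\cdots p_k(1)}\cdot\frac{\det\big((t_i-1)^{k-j}p_j(t_i)\big)_{i,j=1}^k}{\Delta(t_1,\dots,t_k)} .
$$

*Proof.* Let $W$ be the space of polynomials $g$ with $(t-1)^{2n-k}g\in V_n$. It contains the polynomials $g_j=(t-1)^{k-j}p_j$, which vanish at 1 to the exact orders $k-1,\dots,0$. From any $g\in W$ we can subtract a combination of them so that the remainder is divisible by $(t-1)^k$. That remainder is zero by Lemma 3. So the $g_j$ form a basis of $W$.

Let $E=\det(g_j(t_i))$. Its lowest homogeneous part in the variables $t_i-1$ is $p_1(1)\cdots p_k(1)\,\Delta$. In particular, $E\ne0$.

Fix $i$, and work over the field of rational functions in the $t_m$ with $m\ne i$. As polynomials in $t_i$, both $E$ and $\Delta Z_n$ lie in $W$, the latter by Lemma 2. Both vanish at the $k-1$ points $t_m$. These $k-1$ linear conditions on $W$ are independent because $E\ne0$, so they define a one-dimensional space. Hence $\Delta Z_n/E$ does not depend on $t_i$.

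This holds for every $i$, so the ratio is constant. Its value follows from the lowest homogeneous part of $\Delta Z_n$, which is $A_n\Delta$. $\square$

Two operations supply suitable polynomials $p_j$.

**Multiplication.** Up to sign, $t(t-1)\in P_3$ is the product of the $R$-orbit $t-1,\ 1,\ -t$. It is therefore fixed by $R$, and

$$
t(t-1)\,V_{n-1}\subseteq V_n .
\tag{4}
$$

**Differentiation.** On $P_d$, put

$$
Df=2(t^2-t+1)f'-d(2t-1)f .
$$

Then $D(fg)=Df\cdot g+f\cdot Dg$. On $P_1$ we have $D=1+2R$, since both send $1\mapsto1-2t$ and $t\mapsto2-t$. Taking products shows that $D$ preserves every $P_d$ and commutes with $R$. Hence $DV_n\subseteq V_n$. On $P_{3n-2}$, the definition of $L_m$ gives

$$
D\big((t-1)^{2n-m}p\big)=(t-1)^{2n-m-1}L_mp,\qquad (L_mp)(1)=2(2n-m)\,p(1).
\tag{5}
$$

## 5. Proof of the Theorem

Call the top, left, bottom and right sides $1,2,3,4$. Give side $s$ the parameter $t_s$, and all other lines the parameter 1. We compute $Z_n$ in two ways.

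**By Proposition 4.** Put $H=t(t-1)F_{n-1}$. For $(p_j)=(\alpha_n,\beta_n,\gamma_n,\delta_n)$, equation (5) shows that the four polynomials $(t-1)^{2n-j}p_j$ are

$$
F_n,\qquad H,\qquad DH,\qquad D^2H .
$$

They all lie in $V_n$. The values $p_j(1)$ are

$$
A_n,\qquad A_{n-1},\qquad 2(2n-2)A_{n-1},\qquad 4(2n-2)(2n-3)A_{n-1}.
\tag{6}
$$

So Proposition 4 applies, with constant $1/\big(8(2n-2)^2(2n-3)A_{n-1}^3\big)$. By (3), this constant is $\sigma_n$. Thus $Z_n$ is the determinant term in (1).

**From the definition.** Interior entries have weight 1. Read each side clockwise, and let $q_s$ be the position of the 1 on side $s$:

$$
(q_1,q_2,q_3,q_4)=(i,\ n+1-j,\ n+1-k,\ \ell).
$$

Partition the boundary by assigning to each side its first $n-1$ entries. On the top side, the product of their weights is 1 if $q_1=1$, and $[t_1,t_2]\,t_1^{q_1-2}$ otherwise. Since $w_s=[t_s,t_{s+1}]$, quarter-turns give

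$$
Z_n=\sum_{\text{ASMs}}\ \prod_{s:\ q_s>1}w_s\,t_s^{\,q_s-2}.
\tag{7}
$$

Here $q_s=1$ means that the corner shared by sides $s$ and $s+1$ holds a 1, and this is equivalent to $q_{s+1}=n$. Group the matrices by the number of corners holding a 1.

- *No corner.* These contribute $w_1w_2w_3w_4\,Q_n$.
- *One corner.* Suppose it is the bottom right one. Deleting the last row and column leaves an arbitrary ASM of order $n-1$ with $i,j>1$, and the summand in (7) is $w_4w_1w_2\,t_4^{n-2}t_1^{i-2}t_2^{n-1-j}$. This gives the term $s=1$ of the sum in (1). Quarter-turns give the other three terms.
- *Two corners.* They must be opposite. Deleting the boundary leaves an arbitrary ASM of order $n-2$, so these contribute $A_{n-2}\big(w_2w_4(t_2t_4)^{n-2}+w_1w_3(t_1t_3)^{n-2}\big)$.

Equating the two expressions for $Z_n$ gives (1). $\blacksquare$

## 6. The other theorems of Ayyer and Romik

### Three boundaries ([AR, Theorem 1])

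Put $t_4=1$ in (7). Then side 4 contributes 1 and side 3 contributes $t_3^{n-k}$. Separate the cases $1<j<n$, $j=n$ and $j=1$, and apply Proposition 4 to $(p_1,p_2,p_3)=(\alpha_n,\beta_n,\gamma_n)$. For $n\ge2$ this gives

$$
\begin{aligned}
&w_1w_2\sum_{\text{ASMs with }1<j<n}t_1^{i-2}t_2^{n-1-j}t_3^{n-k}
+w_1t_3^{n-1}\alpha_{n-1}(t_1)+w_2t_2^{n-2}\alpha_{n-1}(t_3)\\
&\qquad=\rho_n\,\frac{\det\big((t_i-1)^{3-j}p_j(t_i)\big)_{i,j=1}^3}{\Delta(t_1,t_2,t_3)} .
\end{aligned}
$$

By (6) and (3), the constant is the one in [AR]:

$$
\rho_n=\frac1{2(2n-2)A_{n-1}^2}=\frac{\theta_n^2}{8A_n^2(2n-2)} .
$$

### Colomo's simplification ([AR, Theorem 3])

For $j\le n$, repeated use of (4) gives

$$
(t-1)^{2n-j}\,t^{j-1}\alpha_{n-j+1}=\big(t(t-1)\big)^{j-1}F_{n-j+1}\in V_n .
$$

So in Proposition 4 we may replace $\gamma_n$ by $\mu_nt^2\alpha_{n-2}$ when $n\ge3$, and $\delta_n$ by $\nu_nt^3\alpha_{n-3}$ when $n\ge4$. The constants $\rho_n,\sigma_n$ are unchanged if the values at 1 are unchanged. By (6), this holds for

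$$
\mu_n=4(n-1)\frac{A_{n-1}}{A_{n-2}},\qquad \nu_n=8(n-1)(2n-3)\frac{A_{n-1}}{A_{n-3}} .
$$

### The trigonometric formula ([AR, Theorem 6])

Put $a(u)=\cos u+\frac{\sin u}{\sqrt3}$ and $b(u)=a(-u)$. In [AR], a row and a column carry angles $u$ and $u'$, and the four weights in our table are replaced by $1,\ 1,\ a(u-u'),\ b(u-u')$. Call the resulting partition function $\mathcal Z_n$. Let $f_n(u)=\sin^{2n-1}(u)\,\mathcal Z_n(u,0,\dots,0)$.

Give a line with angle $u$ the parameter $t(u)=a(u)/b(u)$. The addition formulas give

$$
a(u-u')=b(u)b(u')\,[t(u),t(u')],\qquad
\sin(u-u')=\tfrac{\sqrt3}{2}\,b(u)b(u')\big(t(u)-t(u')\big).
$$

In particular, $b(u)^2[t(u),t(u)]=1$. A line with $m$ entries $-1$ has $n-1-2m$ zeros, so

$$
\mathcal Z_n=Z_n\prod_{\text{lines}}b(u)^{n-1}.
$$

Next, for $f\in P_d$ we have $\frac{d}{du}\big(b^df(t)\big)=\frac1{\sqrt3}\,b^d\,(Df)(t)$. It suffices to check this on $P_1$, where it says $\sqrt3\,b'=b-2a$ and $\sqrt3\,a'=2b-a$. Hence $f_n^{(j-1)}$ is a nonzero constant times $b^{3n-2}D^{j-1}F_n$.

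Apply Proposition 4 with $p_j=L_{j-1}\cdots L_1\alpha_n$. By (5), this choice is allowed for every $k\le 2n$. We get

$$
\mathcal Z_n(u_1,\dots,u_k,0,\dots,0)
=\zeta_{n,k}\,\frac{\det\big(f_n^{(j-1)}(u_i)\big)_{i,j=1}^k}{\prod_i\sin^{2n-k}(u_i)\,\prod_{i<j}\sin(u_i-u_j)}
$$

for a constant $\zeta_{n,k}$. Since $f_n(u)=A_nu^{2n-1}+\cdots$, comparing lowest-order terms gives the value in [AR]:

$$
\zeta_{n,k}^{-1}=A_n^{k-1}\prod_{j=1}^k\frac{(2n-1)!}{(2n-j)!}=A_n^{k-1}\prod_{j=1}^{k-1}(2n-j)^{k-j}.
$$

## Appendix: $\gamma_n$ and $\delta_n$ multiplied out

This appendix only matches our notation with that of [AR]. If $p=\sum_k c_kt^{k-1}$, then the coefficient of $t^{k-1}$ in $L_mp$ is

$$
-2k\,c_{k+1}+(n+4k-2m-2)\,c_k+(5n-4k+2m+2)\,c_{k-1}-2(n-k+m+1)\,c_{k-2}.
$$

Write $\beta_n=\sum_k a_kt^k$, so that $a_k=A_{n-1,k}$ in the notation of [AR]. The coefficient of $t^{k-1}$ in $\gamma_n$ is then

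$$
e_k=-2k\,a_k+(n+4k-6)\,a_{k-1}+(5n-4k+6)\,a_{k-2}-2(n-k+3)\,a_{k-3}.
$$

The coefficient of $t^{k-1}$ in $\delta_n$ is

$$
\begin{aligned}
&-2k\,e_{k+1}+(n+4k-8)\,e_k+(5n-4k+8)\,e_{k-1}-2(n-k+4)\,e_{k-2}\\
&\quad=4k(k+1)\,a_{k+1}-4k(n-5+4k)\,a_k\\
&\qquad+(64-84k+32k^2-4n-12kn+n^2)\,a_{k-1}\\
&\qquad-2(80-80k+20k^2+42n-20kn-5n^2)\,a_{k-2}\\
&\qquad+(240-172k+32k^2+120n-52kn+21n^2)\,a_{k-3}\\
&\qquad-4(n+4-k)(5n+11-4k)\,a_{k-4}+4(n+4-k)(n+5-k)\,a_{k-5}.
\end{aligned}
$$

These are the expressions printed in [AR].
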